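\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\uL}{\underline{L}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}.}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of two global stability theorems]{A short proof of two global stability theorems for small-data $3D$ compressible Euler solutions: Unique maximal developments and global existence via Bondi coordinates}
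\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the two theorems of Abbrescia, Speck and Yu on small, spherically symmetric solutions of the $3D$ isentropic compressible Euler equations whose initial density has a $1/r$ tail. For one sign of the tail, the data have a unique maximal globally hyperbolic development, bounded by singular boundaries and Cauchy horizons. For the other sign, the solution is global. We keep the original regularity hypotheses and allow somewhat larger perturbations of the data.

We use an outgoing eikonal function and the radius as coordinates. A single fixed point argument then solves the equations on a fixed sector, for either sign, across the shock and down to the axis. Both theorems follow by locating the zeros of one Jacobian. Uniqueness among all globally hyperbolic developments, symmetric or not, follows from an energy estimate.
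\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns the small-data Cauchy problem for the spherically symmetric, isentropic compressible Euler equations in three space dimensions:
\begin{equation}\label{E:EULER}
\partial_t v+v\partial_r v=-\frac{c^2}{\varrho}\partial_r\varrho,
\qquad
\partial_t\varrho+\partial_r(\varrho v)=-\frac{2\varrho v}{r}.
\end{equation}
The unknowns are the density $\varrho>0$ and the radial velocity $v$, and $c=\sqrt{dp/d\varrho}>0$ is given by an equation of state $p=p(\varrho)$. We perturb a state of rest with density $\bar\varrho>0$, and we scale time so that $c(\bar\varrho)=1$. The failure of the null condition at this state is measured by
\[
\sigma:=1+\bar\varrho\,\frac{dc}{d\varrho}(\bar\varrho).
\]

Abbrescia, Speck and Yu \cite{ASY} discovered that when the initial density has a small $1/r$ tail, the entire classical solution can be described. Depending on the sign of the tail, either shocks form and there is a unique \emph{maximal globally hyperbolic development} (MGHD), or the solution exists in all of spacetime. These two theorems are theirs. Our contribution is a simpler proof, based on the following observation.
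\begin{quote}
In the coordinates $(u,r)$, where $u$ labels the outgoing sound cones, the equations have a global solution for either sign of the tail. The sign matters only afterwards, when one asks where the map $(u,r)\mapsto(t,r)$ is invertible.
\end{quote}

\subsection{Context and earlier work}

For compactly supported data, blowup of small radial waves goes back to John \cite{Jo}, and blowup for $3D$ compressible fluids to Sideris \cite{Si}. In spherical symmetry, Yin \cite{Yi} constructed the resulting shock, and Godin \cite{Go} proved global existence for the Chaplygin gas. Alinhac \cite{Al} and Christodoulou \cite{C2} showed, without symmetry, that the solution stays regular in coordinates adapted to the outgoing characteristics, so that the singularity is a degeneration of the change of variables. We adopt this point of view. Portions of the boundary of a maximal development were constructed in \cite{C2,AS1,SV,AS2}.

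Such portions do not determine whether an MGHD is unique. Eperon, Reall and Sbierski \cite{ERS} showed that uniqueness can fail for quasilinear wave equations, and that it holds when an MGHD lies on one side of its whole boundary. Their criterion was applied to a $1D$ model in \cite{ABSS}, and to \eqref{E:EULER} in \cite{ASY}. We know of no other proof of the theorems of \cite{ASY}.

From \cite{ASY} we take the data, the idea that the radiation field has a global sign, and the linear parts of the two radiation fields. The reduction to one nonlocal transport equation in the coordinates $(u,r)$ is modeled on Christodoulou's treatment of the self-gravitating scalar field in Bondi coordinates \cite{C1}. The fixed point argument is Darbo's \cite{Da}, and the weight in our energy estimate comes from the Hamilton--Jacobi approach of Joly, M\'etivier and Rauch \cite{JMR}. We do not use any result of these papers. Beyond calculus and ODE theory, we use the theorems of Cauchy--Kovalevskaya and Schauder--Tychonoff, and one textbook fact about Cauchy hypersurfaces, stated in Appendix~\ref{A:GH}.

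\subsection{Rough description of the main theorems}

The data are such that both Riemann invariants are close to $a\arctan(r)/r$, where $a\neq0$ is small. The precise statements are Theorems~\ref{T:MGHD} and~\ref{T:GLOBAL}.

\begin{theorem}[Rough version of the MGHD theorem]
Let $p\in C^4$, let the data be $C^3$, and suppose that $\sigma a<0$. Then one globally hyperbolic development contains all the others. Its future boundary is a continuous graph over $\{t=0\}$, formed by two curves that leave the first singular point, called the crease. One curve runs to infinity, and the gradient of the solution blows up on it. The other is a Cauchy horizon that ends on the axis. The past boundary has the same structure.
\end{theorem}

\begin{theorem}[Rough version of the global existence theorem]
Let $p\in C^3$, let the data be $C^2$, and suppose that $\sigma a\geq0$. Then there is a unique classical solution on $\R^{1+3}$. If $\sigma\neq0$, its outgoing characteristics separate at a logarithmic rate.
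\end{theorem}

\begin{remark}[The equation of state]
The MGHD theorem of \cite{ASY} excludes the Chaplygin gas, for which $\sigma=0$. The precise assumption made there is $\sigma\neq0$; see \cite[Sect.~4 and Theorem~10.1]{ASY}. Ours is the same.
\end{remark}

\subsection{Overview of the proof}

The proof in \cite{ASY} treats short times, an exterior region and an interior region in turn. It reaches the crease, the singular boundary and the Cauchy horizon by separate continuation arguments, and it uses a further two-region bootstrap for global existence.

In the coordinates $(u,r)$, the time $t$ is an unknown, and a shock is a zero of $m=\partial t/\partial u$. The equations never divide by $m$, so they remain regular when $m$ changes sign. The ingoing radiation field solves a transport equation, and the fluid variables and $t$ are recovered from it by integrating along each cone (Sect.~\ref{S:EQ}). We prove one linear estimate for each of these two operations (Sect.~\ref{S:LINEAR}) and obtain a global solution (Sect.~\ref{S:FIXED}). On each cone, $m$ and the outgoing radiation field then solve a linear ODE (Sect.~\ref{S:SHARP}), which shows that to leading order
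\[
m\simeq1+\frac{\sigma a}{1+u^2}\ln\frac{r}{\sqrt{1+u^2}}\qquad\text{for } r\geq\sqrt{1+u^2}.
\]
If $\sigma a\geq0$, then $m$ has no zeros, and the solution is global. If $\sigma a<0$, the zeros form a curve in the interior of a region where the solution is already known. The boundary of the MGHD can then be found by calculus (Sect.~\ref{S:BOUNDARY}).

\section{Riemann invariants, Bondi coordinates and the radiation fields}\label{S:EQ}

Throughout, $k=2$ for the MGHD theorem and $k=1$ for the global existence theorem, and $p\in C^{k+2}$.

\subsection{Riemann invariants}

Set
\[
F:=\int_{\bar\varrho}^{\varrho}\frac{c(s)}{s}\,ds,\qquad A:=\frac{F+v}2,\qquad B:=\frac{F-v}2,\qquad \Psi:=(A,B).
\]
In \cite{ASY}, $A$ and $B$ are denoted by $\mathcal R_{(+)}$ and $\mathcal R_{(-)}$. We regard $c$ as a $C^{k+1}$ function of $F$, so that $c=1+(\sigma-1)F+\Oh(F^2)$. Then \eqref{E:EULER} becomes
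\begin{equation}\label{E:RIEMANN}
LA=\uL B=-\frac{cv}{r},\qquad L:=\partial_t+(v+c)\partial_r,\qquad \uL:=\partial_t+(v-c)\partial_r .
\end{equation}
Without symmetry, the Euler equations for $U=(F,\bv)$ on $\R^{1+3}$ are
\begin{equation}\label{E:3D}
(\partial_t+\bv\cdot\nabla)F+c\operatorname{div}\bv=0,\qquad(\partial_t+\bv\cdot\nabla)\bv+c\nabla F=0 .
\end{equation}

\begin{lemma}[Regularity at the axis]\label{L:AXIS}
A solution of \eqref{E:RIEMANN} that is $C^k$ up to $r=0$ defines a $C^k$ solution of \eqref{E:3D}.
\end{lemma}

\begin{proof}
On the axis, \eqref{E:RIEMANN} forces $v=0$, and then $\partial_tv+v\partial_rv+c\partial_rF=0$ gives $\partial_rF=0$. If $k=2$, the $r$-derivative of $\partial_tF+v\partial_rF+c(\partial_rv+2v/r)=0$ gives $\partial_r^2v=0$ there. These are the conditions for $F(t,|x|)$ and $v(t,|x|)x/|x|$ to be $C^k$.
\end{proof}

\subsection{Bondi coordinates}

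Let $Lu=0$, and use $(u,r)$ as coordinates. We write $y_u$ and $y'$ for the partial derivatives in these coordinates. The symbols $\partial_t$ and $\partial_r$ always refer to the coordinates $(t,r)$. Put
\[
\lambda:=c+v,\qquad\kappa:=\frac{c^2-v^2}{2c},\qquad m:=t_u,\qquad b:=\kappa m,\qquad \D y:=y_u-by'.
\]
By the chain rule,
\begin{equation}\label{E:FRAME}
Ly=\lambda y',\qquad \partial_ty=\frac{y_u}{m},\qquad\partial_ry=y'-\frac{y_u}{\lambda m},\qquad \uL y=\frac{2c}{\lambda m}\D y .
\end{equation}
Thus $Lt=1$ and \eqref{E:RIEMANN} take the form
\begin{equation}\label{E:BONDI}
t'=\frac1\lambda,\qquad rA'=-\frac{cv}{\lambda},\qquad rB_u=m\beta,
\qquad\text{where }\ \beta:=\kappa rB'-\frac{\lambda v}{2}.
\end{equation}
The first equation implies $m'=(1/\lambda)_u$, and the second is equivalent to $(rA)'=B+v^2/\lambda$.

From now on we treat \eqref{E:BONDI} as a system for $(t,A,B)$, with no condition on the sign of $m$. The map $\Upsilon(u,r):=(t,r)$ has Jacobian $m$. Wherever $m\neq0$, it is locally invertible, and $\Psi\circ\Upsilon^{-1}$ solves \eqref{E:RIEMANN}.

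\subsection{The radiation fields}

We define the ingoing and outgoing radiation fields by
\[
h:=rB'+2B-\frac\sigma4v^2,\qquad P:=rA_u-\frac{mE}2,\qquad\text{where }\ E:=\int_0^Fc\,dF+\frac{v^2}2 .
\]
In the next two lemmas, $t$, $\Psi$ and $r\Psi'$ are $C^1$, and $r>0$.

\begin{lemma}[The ingoing radiation field]\label{L:IN}
Let $g:=\ln\lambda-\sigma v$ and
\begin{equation}\label{E:N}
N:=rB'\big\{\kappa(1/\lambda)_u+m\kappa'\big\}-\frac{\lambda}{2c}\,rA'\Big\{g_u+m\Big(\frac\lambda cF'-\lambda'+\sigma\kappa v'\Big)\Big\}.
\end{equation}
If the first two equations in \eqref{E:BONDI} hold, then
$\big(r(rB_u-m\beta)\big)'=r(\D h-N)$.
\end{lemma}

\begin{proof}
Let $H=rB'+2B$. The second equation gives $v'+v/r=-vA'/c-B'$. Since $\lambda/2-\kappa=\lambda v/(2c)$, it follows that
\[
\beta'+\frac\beta r=\kappa H'+r\kappa'B'+\frac v2\Big(\frac\lambda cF'-\lambda'\Big).
\]
We also have
\[
(rB_u)'+B_u=H_u,\qquad m'\beta=\kappa r(1/\lambda)_uB'+\frac v2(\ln\lambda)_u,\qquad \D H=\D h+\frac{\sigma v}2(v_u-\kappa mv').
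\]
Combine these identities, and replace the common factor $v/2$ by $-\lambda rA'/(2c)$.
\end{proof}

The term $-\sigma v^2/4$ in $h$ was chosen so that
\begin{equation}\label{E:G}
g=2(\sigma-1)B+\Oh(|\Psi|^2).
\end{equation}
As a result, the slowly decaying product $rA'A_u$ is absent from the quadratic part of $N$.

\begin{lemma}[The outgoing radiation field]\label{L:OUT}
Solutions of \eqref{E:BONDI} satisfy
\begin{equation}\label{E:OUT}
r\Psi_u=\Big(P+\frac{mE}2,\ m\beta\Big),\qquad m'=\Big(\frac1\lambda\Big)_u,\qquad P'=\frac v\lambda B_u+\Big(\frac{v^2}\lambda\Big)_u-\frac E2\Big(\frac1\lambda\Big)_u .
\end{equation}
\end{lemma}

\begin{proof}
Only the last identity is new. Since $E'=\lambda A'+(c-v)B'$, we have $\beta=\lambda rE'/(2c)$, and hence $mE'/2=cB_u/\lambda$. Subtract this and $m'E/2$ from $(rA_u)'=B_u+(v^2/\lambda)_u$.
\end{proof}

\section{Data, weighted norms and conventions}

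\subsection{The data}

Let $a\in\R$ and $0<\alpha:=|a|\leq\eps$. We consider data $\mathring\Psi=(\mathring A,\mathring B)\in C^{k+1}([0,\infty))$ at $t=0$ such that, for $0\leq j\leq k+1$ and $\mathring y\in\{\mathring A,\mathring B\}$,
\begin{equation}\label{E:DATA}
\partial_r^j\mathring A(0)=(-1)^j\partial_r^j\mathring B(0),\qquad
\Big|\partial_r^j\Big(\mathring y-a\frac{\arctan r}{r}\Big)\Big|\leq\frac{\eps\alpha}{(1+r)^{2+j}} .
\end{equation}
The data of \cite{ASY} correspond to $\eps=\alpha^\delta$ with $\delta>0$ fixed. We always assume that $\eps$ is small in terms of the equation of state. The constants implicit in $\lesssim$, $\approx$ and $\Oh$ depend only on the equation of state.

We solve \eqref{E:BONDI} on the sector
\[
\Omega:=\{(u,r):r\geq0,\ u+r\geq0\},
\]
which is bounded by the axis $\{r=0,\ u\geq0\}$ and by $\Sigma:=\{u=-r,\ r\geq0\}$. On $\Sigma$ we prescribe $t=0$ and $\Psi=\mathring\Psi$.

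\subsection{Weighted norms}

Let
\[
\jp u:=(1+u^2)^{1/2},\qquad\omega:=\jp u+r,\qquad\zeta:=(\jp u/\omega)^{1/2}\leq1 .
\]
Note that $\zeta\approx1$ on $\partial\Omega$. We denote by $y_{ij}$ the derivative of $y$ of order $i$ in $u$ and order $j$ in $r$. For a continuous weight $W>0$, set
\[
\|y\|_{l,W}:=\max_{i+j\leq l}\,\sup\frac{\jp u^i\omega^j|y_{ij}|}{W},\qquad
\|y\|_{*,W}:=\|y\|_{k-1,W}+\|y'\|_{k-1,W/\omega},
\]
and $\tn y_W:=\|y\|_{k,W}+\|ry'\|_{k,W}$. Finiteness of a norm includes the continuity of the derivatives in it. We write $y=\Oh_l(W)$ if $\|y\|_{l,W}\lesssim1$. For functions on $\Sigma$ or on the axis, only tangential derivatives are taken. A $C^k$ function is \emph{flat} if its derivatives of order at most $k$ vanish at the origin.

We also need to measure how far a bounded family $\mathcal F$ of functions $y$ is from being equicontinuous. Each norm above is built from suprema $\sup|z|$ of weighted derivatives $z$ of $y$. We define $[y]$, or $[\mathcal F]$, by replacing each of them with
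\[
\sup_{Q\subset\Omega\text{ compact}}\ \lim_{\delta\downarrow0}\ \sup\big\{|z(x)-z(\tilde x)|:y\in\mathcal F,\ x,\tilde x\in Q,\ |x-\tilde x|\leq\delta\big\}.
\]
Only top-order derivatives contribute. This quantity vanishes exactly when all the derivatives are equicontinuous on compact sets. It is unchanged if we add finitely many functions to $\mathcal F$ or pass to its closed convex hull. In estimates for $[\,\cdot\,]$, the weights are those of the accompanying norm estimate, and norms denote suprema over the family.

The Leibniz and chain rules give
\begin{equation}\label{E:CALC}
\|yz\|\lesssim\|y\|\|z\|,\qquad[yz]\lesssim\|y\|[z]+[y]\|z\|,\qquad\|\Gamma(\Psi)\|\lesssim\|\Psi\|,\qquad[\Gamma(\Psi)]\lesssim[\Psi].
\end{equation}
In the first two estimates, the weights multiply. In the last two, $\Gamma\in C^k$, $\Gamma(0)=0$, the norm is $\|\cdot\|_{k,1/\omega}$, and $\|\Psi\|$ is small.

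\subsection{Data for the radiation fields}

Suppose that $t'=1/\lambda$. Differentiating the data along $\Sigma$ gives $m=1/\lambda$ and $\Psi_u=\Psi'-\partial_r\mathring\Psi$ there. Hence, on $\Sigma$,
\begin{equation}\label{E:HDATA}
rB_u=m\beta\quad\Longleftrightarrow\quad h=\mathring h:=\frac c\lambda\big(2r\partial_r\mathring B-v\big)+2\mathring B-\frac\sigma4v^2 .
\end{equation}
If also $rA'=-cv/\lambda$, then $P/m=\mathring Y:=-\lambda r\partial_r\mathring A-cv-E/2$ on $\Sigma$. The linear parts of $\mathring h$ and $\mathring Y$ are $2\partial_r(r\mathring B)-v$ and $-\partial_r(r\mathring A)-v/2$. Therefore \eqref{E:DATA} gives
\begin{equation}\label{E:RADDATA}
\mathring h=2a\jp r^{-2}+\Oh_k(\eps\alpha\omega^{-2}),\qquad \mathring Y=-a\jp r^{-2}+\Oh_k(\eps\alpha\omega^{-2}).
\end{equation}

\section{Linear estimates along the outgoing and ingoing characteristics}\label{S:LINEAR}

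In both lemmas, the bounds for $[\,\cdot\,]$ concern families with the same data on $\Sigma$.

\begin{lemma}[Integration along outgoing characteristics]\label{L:RADIAL}
Let $(n,W,W^*)$ be one of
\[
(2,\ \zeta\omega^{-1},\ \zeta\omega^{-1}),\qquad(1,\ \zeta\omega^{-1},\ \omega^{-1}),\qquad(1,\ \zeta^{-1}\omega^{-1},\ \zeta^{-1}\omega^{-1}).
\]
If $G$ and $\mathring y$ are flat, then the problem $ry'+ny=G$, $y|_\Sigma=\mathring y$ has a unique continuous solution on $\Omega$. It is $C^k$ and flat, and
\[
\tn y_{W^*}\lesssim\|G\|_{k,W}+\|\mathring y\|_{k,1/\omega},\qquad[y]\lesssim[G].
\]
\end{lemma}

\begin{proof}
Since $ry'=G-ny$ and $W\leq W^*$, it suffices to estimate $y$. Let $s_0=-u/r$ for $u<0$ and $s_0=0$ for $u\geq0$. On each side of $u=0$, the solution is $C^k$, and $ry_{ij}'+(n+j)y_{ij}=G_{ij}$. Thus
\begin{equation}\label{E:HARDY}
y_{ij}(u,r)=s_0^{n+j}\,y_{ij}(u,-u)+\int_{s_0}^1s^{n+j-1}G_{ij}(u,sr)\,ds,\qquad i+j\leq k,
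\end{equation}
where the first term is absent for $u\geq0$.

On $\Sigma$ we have $y_{i,j+1}=(G_{ij}-(n+j)y_{ij})/r$ and $y_{i+1,j}=y_{i,j+1}-\frac{d}{dr}(y_{ij}|_\Sigma)$. By induction, $y_{ij}|_\Sigma$ is a linear combination of terms $r^{l-i-j}\partial^lG$ with $l<i+j$ and $r^{l-i-j}\partial^l\mathring y$ with $l\leq i+j$. Normalize the right side of the norm estimate to be $1$, and let $e(\rho)$ be the supremum of $|\partial^kG|$ and $|\partial^k\mathring y|$ within distance $\rho$ of the origin. Using flatness and Taylor's theorem for $r\leq1$, and then \eqref{E:HARDY}, we obtain
\begin{equation}\label{E:TRACE}
|y_{ij}|\lesssim\jp u^{-1-i-j}\ \text{ on }\Sigma,\qquad\quad|y_{ij}(x)|\lesssim e(|x|)\ \text{ for }x\in\Omega,\ |x|\leq1 .
\end{equation}
The function $s_0$ is continuous away from the origin. So \eqref{E:HARDY} is continuous across $u=0$, and it tends to $0$ at the origin. Hence $y$ is $C^k$ and flat.

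Since $s\leq\omega(u,sr)/\omega(u,r)$, the norm estimate reduces to the case $i=j=0$, that is, to
\[
\frac{s_0^n}{\jp u}+\int_0^1s^{n-1}W(u,sr)\,ds\lesssim W^*(u,r).
\]
The first term is $\Oh(\zeta^{2n-2}/\omega)$. The bound for the integral is clear if $r\leq\jp u$. Otherwise it follows by integrating $W=\jp u^{1/2}(\jp u+sr)^{-3/2}$ or $W=\jp u^{-1/2}(\jp u+sr)^{-1/2}$.

Now let $G$ range over a bounded family. Away from the origin, the first term in \eqref{E:HARDY} is equicontinuous, because it contains no $k$-th derivative of $G$ and is uniformly small near $u=0$. Comparing the integrals at two nearby points and estimating as above gives a contribution $\Oh([G])$. Near the origin we use \eqref{E:TRACE}, together with $\lim_{\rho\downarrow0}\sup_Ge(\rho)\lesssim[G]$.
\end{proof}

\begin{lemma}[Transport along ingoing characteristics]\label{L:TRANSPORT}
Let $b$ be any function with $\|1-2b\|_{*,1/\zeta}$ sufficiently small, and let $\D y=y_u-by'$. Then every maximal integral curve of $\D$ in $\Omega$ is a compact arc from $\Sigma$ to the axis, on which $\omega$ varies by a bounded factor. The problem $\D h=N$, $h|_\Sigma=\mathring h$ has a unique solution, and
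\[
\|h\|_{k,\omega^{-2}}\lesssim\mathcal N:=\|\mathring h\|_{k,\omega^{-2}}+\|N\|_{*,\zeta^{-1}\omega^{-3}},\qquad[h]\lesssim[N]+\mathcal N\,[1-2b].
\]
The $k$-jet of $h$ at the origin is determined by the $k$-jet of $\mathring h$ and the $(k-1)$-jets of $b$ and $N$.
\end{lemma}

\begin{proof}
Let $\eta=\|1-2b\|_{*,1/\zeta}$ and $\nu=1+u+2r$, so that $|u|\leq\nu\approx\omega$ on $\Omega$. Since $\D\nu=1-2b$, we have $|\D\sqrt\nu|\lesssim\eta\jp u^{-1/2}$. Two points of one integral curve therefore satisfy $|\sqrt{\nu_1}-\sqrt{\nu_2}|\lesssim\eta(\sqrt{\nu_1}+\sqrt{\nu_2})$. So $\omega$ varies by a bounded factor, $u$ stays bounded, and both ends of the curve lie on $\partial\Omega$. There $b$ is close to $1/2$, so the curve enters through $\Sigma$ and leaves through the axis, transversally. Along it,
\begin{equation}\label{E:INT}
\int\frac{du}{\zeta\omega}=\int\frac{du}{(\jp u\omega)^{1/2}}\lesssim1 .
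\end{equation}

Since $b,b',N,N'$ are continuous, the method of characteristics gives a unique $C^1$ solution, and $h'$ solves the first of the equations
\[
\D h'=b'h'+N',\qquad \D h''=2b'h''+b''h'+N''
\]
along the curves. If $k=2$, the first equation has $C^1$ coefficients and data, so $h'\in C^1$ and the second equation holds. The initial values come from the identity $(1-b)y'=\D y+\frac d{dr}(y|_\Sigma)$ on $\Sigma$, for $y=h$ and $y=h'$. Gr\"onwall's inequality and \eqref{E:INT} give $|h_{0j}|\lesssim\mathcal N\omega^{-2-j}$ for $j\leq k$. The other derivatives are obtained by differentiating $h_u=bh'+N$ at most $k-1$ times. They are continuous, and they obey the stated bounds because $\zeta^{-1}\leq\omega/\jp u$. These formulas also determine the jet.

Finally, take two points at distance $\delta$ in a compact set. Their integral curves, and the initial points of these curves, stay within a constant multiple of $\delta$ of each other, uniformly over the family. Subtract the ODEs for $h_{0k}$ along the two curves. As $\delta\downarrow0$, the weighted differences of the sources, of the initial values, and of the coefficients multiplied by $\mathcal N$, are $\Oh([N]+\mathcal N[1-2b])$. Gr\"onwall's inequality and \eqref{E:INT} give the same bound for $h_{0k}$. The other derivatives are handled by \eqref{E:CALC}.
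\end{proof}

\section{The global solution in Bondi coordinates}\label{S:FIXED}

\begin{proposition}[Existence on the whole sector, for either sign]\label{P:EXIST}
For data satisfying \eqref{E:DATA}, the system \eqref{E:BONDI} has a solution on $\Omega$ such that
\begin{gather}
\Psi,\ r\Psi'=\Oh_k(\alpha/\omega),\qquad h=2a\jp{u+2r}^{-2}+\Oh_k(\eps\alpha\omega^{-2}),\label{E:BASIC}\\
t-u-r=\Oh_k(\alpha/\zeta),\qquad\|1-2b\|_{*,1/\zeta}\lesssim\alpha.\label{E:TBASIC}
\end{gather}
\end{proposition}

\begin{proof}
\step{Step 1: Taylor polynomials at the origin}
For this step only, replace the data and the function $c$ by their Taylor polynomials of degree $k+1$ at $r=0$ and at $F=\mathring A(0)+\mathring B(0)$. By \eqref{E:DATA}, the data for $F$ are even and the data for $v$ are odd, so they are polynomial data for \eqref{E:3D}. The Cauchy--Kovalevskaya theorem gives an analytic solution near the origin, which is spherically symmetric by uniqueness. It also gives an analytic function $u(t,r)$ with $Lu=0$ and $u(0,r)=-r$. In the coordinates $(u,r)$, this solution satisfies \eqref{E:BONDI}, and hence $\D h=N$ and \eqref{E:HDATA}.

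Let $\hat\Psi$ and $\hat\tau$ be the Taylor polynomials of degree $k+1$ of $\Psi$ and $t-u-r$ for this solution, multiplied by a fixed cutoff that equals $1$ near the origin. Their coefficients are $\Oh(\alpha)$, since they are computed from the jet of the data by finitely many algebraic operations and vanish when that jet does. Moreover, $\hat\tau=0$ on $\Sigma$.

\step{Step 2: The set $\mathcal K$ and the time function}
Let $\|\Psi\|:=\tn A_{1/\omega}+\tn B_{\zeta/\omega}$. For a large constant $M$, set
\[
\mathcal K:=\{\Psi:\ \|\Psi\|\leq M\alpha,\ \Psi-\hat\Psi\text{ is flat}\}.
\]
This set contains $\hat\Psi$. It is convex and closed in the Fr\'echet space of functions with $\Psi,r\Psi'\in C^k(\Omega)$, where derivatives converge locally uniformly. The constants below do not depend on $M$ as long as $M\alpha$ is small.

Given $\Psi\in\mathcal K$, put $t=u+r+\hat\tau+rz$, where $(rz)'=1/\lambda-1-\hat\tau'$ and $z|_\Sigma=0$. The right side of this equation is flat by Step~1, so the third case of Lemma~\ref{L:RADIAL} applies. Thus $t'=1/\lambda$, $t|_\Sigma=0$, and $t-u-r=\Oh_k(M\alpha/\zeta)$. Using also $m'=(1/\lambda)_u$, we get
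\begin{equation}\label{E:B}
\|m-1\|_{*,1/\zeta}+\|1-2b\|_{*,1/\zeta}\lesssim M\alpha,\qquad[m-1]+[1-2b]\lesssim[\Psi].
\end{equation}

\step{Step 3: The nonlinear estimate}
Define $N$ by \eqref{E:N}. We claim that
\begin{equation}\label{E:NEST}
\|N\|_{*,\zeta^{-1}\omega^{-3}}\lesssim(M\alpha)^2,\qquad[N]\lesssim M\alpha[\Psi].
\end{equation}
No derivative is lost at the axis, because
\[
(rX_uZ')'=(rX')_uZ'+X_u(rZ')',\qquad(rX'Z')'=(rX')'Z'+X'(rZ')'-X'Z' .
\]
Indeed, these identities show that
\[
\|rX_uZ'\|_{*,W_1W_2/\jp u}+\|rX'Z'\|_{*,W_1W_2/\omega}\lesssim\tn X_{W_1}\tn Z_{W_2}.
\]
Each term of $N$ is a $C^k$ function of $\Psi$ times either $m\,rX'Z'$ or $rX_uZ'$, where $X$ and $Z$ are $C^{k+1}$ functions of $\Psi$ that vanish at $\Psi=0$. In the first case, take $W_1=W_2=1/\omega$; the factor $m$ costs $1/\zeta$. In the second case, either $Z=B$ or $X=g$. By \eqref{E:G}, we have $\tn g_{\zeta/\omega}\lesssim M\alpha$, so we may take $W_1W_2=\zeta/\omega^2$. In both cases the resulting weight is $\zeta^{-1}\omega^{-3}$. Now \eqref{E:NEST} follows from \eqref{E:CALC} and \eqref{E:B}.

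\step{Step 4: The fixed point}
Define $\Phi(\Psi)=(\tilde A,\tilde B)$ by solving, in this order,
\[
\D h=N,\qquad r\tilde B'+2\tilde B=h+\frac\sigma4v^2,\qquad r\tilde A'+\tilde A=\tilde B+\frac{v^2}\lambda,
\]
with $(h,\tilde B,\tilde A)=(\mathring h,\mathring B,\mathring A)$ on $\Sigma$. Here $\D$, $N$, $v$ and $\lambda$ are computed from $\Psi$. By Lemma~\ref{L:TRANSPORT}, $h$ has the same $k$-jet at the origin as its counterpart in Step~1. So the equation for $\tilde B-\hat B$ has flat source and data, and the first case of Lemma~\ref{L:RADIAL} applies. The second case then applies to $\tilde A-\hat A$. We conclude that $\Phi(\Psi)-\hat\Psi$ is flat and that
\[
\|\Phi(\Psi)\|\leq C\alpha+C(M\alpha)^2,\qquad[\Phi(\Psi)]\leq CM\alpha[\Psi].
\]
Fix $M\geq2C$ and take $\eps$ small. Then $\Phi(\mathcal K)\subset\mathcal K$, and $[\Phi(\mathcal F)]\leq\frac12[\mathcal F]$ for all $\mathcal F\subset\mathcal K$.

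Let $\mathcal K_0=\mathcal K$, and let $\mathcal K_{n+1}$ be the closed convex hull of $\Phi(\mathcal K_n)$. These sets decrease, and $[\mathcal K_n]\to0$. Any sequence $\Psi_n\in\mathcal K_n$ therefore has $[\{\Psi_n\}]=0$, and so has a convergent subsequence by the Arzel\`a--Ascoli theorem. Hence $\bigcap\mathcal K_n$ is nonempty, compact, convex and invariant under $\Phi$. The map $\Phi$ is continuous on this set: if $\Psi_n\to\Psi$, then $\Phi(\Psi_n)\to\Phi(\Psi)$ pointwise by the solution formulas, and compactness upgrades the convergence. By the Schauder--Tychonoff theorem, $\Phi$ has a fixed point.

\step{Step 5: Conclusion}
The fixed point satisfies the first two equations in \eqref{E:BONDI}, and $h$ is its ingoing radiation field. By Lemma~\ref{L:IN}, $r(rB_u-m\beta)$ is independent of $r$. It vanishes on the axis, and on $\Sigma$ by \eqref{E:HDATA}. So the third equation holds too.

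Let $h^\flat=2a\jp{u+2r}^{-2}$. Then $\D(h-h^\flat)=N-(1-2b)h^\flat_u$ and $h^\flat_u=\Oh_k(\alpha\omega^{-3})$. The estimate for $h$ follows from \eqref{E:RADDATA}, \eqref{E:B}, \eqref{E:NEST} and Lemma~\ref{L:TRANSPORT}.
\end{proof}

\section{Sharp estimates for the outgoing radiation field and the Jacobian}\label{S:SHARP}

The system \eqref{E:BONDI} is invariant under a relabeling $u\mapsto\tilde u(u)$ of the cones, which divides $m$, $P$ and $\D$ by $d\tilde u/du$. Normalizing $m$ away from the axis will gain one derivative. Put
\[
\Lambda:=\ln(r/\jp u).
\]

\begin{proposition}[Sharp estimates]\label{P:SHARP}
After a $C^k$ relabeling of the cones, $t$ and $\Psi$ are $C^{k+1}$ for $r>0$, the estimates \eqref{E:BASIC} still hold, $t=u+r+\Oh(\alpha\ln(1+\omega))$, and:
\begin{align}
\Psi,\ r\Psi',\ r\Psi_u/m&=\Oh_k(\alpha\omega^{-2})&&\text{for }r\leq1,\label{E:NEAR}\\
P/m&=-a\jp u^{-2}+\Oh_k(\eps\alpha\jp u^{-2}),\quad m=1+\Oh_{k-1}(\alpha/\jp u)&&\text{for }r\leq\jp u,\label{E:Y}\\
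P&=-a\jp u^{-2}+\Oh_k(\eps\alpha\jp u^{-2})&&\text{for }r\geq1,\label{E:P}\\
m&=1+\Oh_k\big(\alpha(1+|\Lambda|)/\jp u\big)&&\text{for }0<r\leq\jp u,\label{E:MIN}\\
m&=1+\frac{\sigma a\Lambda}{\jp u^2}+\Oh_k\Big(\eps\frac{|\sigma|\alpha\Lambda}{\jp u^2}+\frac\alpha{\jp u}\Big)&&\text{for }r\geq\jp u.\label{E:M}
\end{align}
\end{proposition}

\begin{proof}
\step{Step 1: The ratio $Y=P/m$ for $r\leq2\jp u$}
In this region, $\omega\approx\jp u$, and $m=1+\Oh_{k-1}(\alpha/\omega)$ by \eqref{E:TBASIC}. On the axis, $v=0$, $F=h$ and $Y=-E/2$. So \eqref{E:BASIC} and \eqref{E:RADDATA} show that the first estimate in \eqref{E:Y} holds for the restrictions of $Y$ to the axis and to $\Sigma$.

Let $V=(r\Psi_u/m,v)=(Y+E/2,\beta,v)$. By \eqref{E:OUT},
\[
Y'=\frac1m\Big\{\frac v\lambda B_u+\Big(\frac{v^2}\lambda\Big)_u-\frac{rA_u}{m}\Big(\frac1\lambda\Big)_u\Big\}=\frac1r\mathcal Q(V,V),
\]
where $\mathcal Q$ is a symmetric bilinear form whose coefficients are $C^k$ functions of $\Psi$. We know that $E,\beta,v=\Oh_k(\alpha/\omega)$, and that $V/r=(\Psi_u/m,-\lambda A'/c)=\Oh_{k-1}(\alpha\omega^{-2})$. Hence $Y'=\Oh_{k-1}(\alpha^2\omega^{-3})$.

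One factor of $V$ absorbs the factor $1/r$. For $u\geq0$, the difference quotients of $Y$ in $u$ therefore solve linear ODEs whose coefficients converge uniformly down to $r=0$. For $u<0$, the ODE for $Y$ is not singular. So $Y_u$ exists on each side of $u=0$, and
\[
Y_u'=2\mathcal Q(V/r,V_u)+\mathcal Q_u(V/r,V)=f_1Y_u+f_2,\qquad f_1=\Oh_{k-1}(\alpha\omega^{-2}),\quad f_2=\Oh_{k-1}(\alpha^2\omega^{-4}).
\]
The initial value of $Y_u$ is a tangential derivative on the axis, and equals $Y'-\partial_r\mathring Y$ on $\Sigma$. Integrating over an interval of length $\Oh(\jp u)$, we find that $Y$ is $C^k$ and satisfies \eqref{E:Y} on each of the closed sets $\{u\geq0\}$ and $\{u\leq0\}$.

Since $Y$ and $Y'$ are $C^{k-1}$, only $Y_{k0}$ could jump across $u=0$. Its jump $J(r)$ solves $J'=f_1J$. Now $Y=r(A_u/m)-E/2$ is $r$ times a $C^{k-1}$ function plus a $C^k$ function, so it has a single Taylor expansion of order $k$ at the origin. Thus $J(0)=0$, and $J\equiv0$.

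For $u\geq0$ we have $B=\int_0^1s\,(h+\frac\sigma4v^2)(u,sr)\,ds$ and $A=\int_0^1(B+v^2/\lambda)(u,sr)\,ds$. Hence $\Psi,r\Psi'=\Oh_k(\alpha\omega^{-2})$ for $r\leq1$, the part of this region with $u\leq0$ being bounded. Since $r\Psi_u/m=(Y+E/2,\beta)$, this proves \eqref{E:NEAR}.

\step{Step 2: The linear system on each cone}
Let $\gamma(u)=m(u,\jp u)=1+\Oh_{k-1}(\alpha/\jp u)$, and let $(\tilde m,\tilde P)=(m,P)/\gamma$. On the curve $r=\jp u$, this pair equals $(1,Y)$, which is $C^k$. By \eqref{E:OUT},
\begin{equation}\label{E:SYSTEM}
r\tilde m'=\big(-\sigma+\Oh_k(\alpha/\omega)\big)\tilde P+\Oh_k(\alpha/\omega)\,\tilde m,\qquad
r\tilde P'=\Oh_k(\alpha/\omega)\,\tilde P+\Oh_k(\alpha^2/\omega^2)\,\tilde m .
\end{equation}

For $r\geq\jp u$, let $\mathcal IG=\int_{\jp u}^rG\,dr/r$. If $G=\Oh_k(\jp u^{-i}\zeta^s)$, then $\mathcal IG=\Oh_k(\jp u^{-i})$ when $s>0$, and $\mathcal IG=\Oh_k(\jp u^{-i}(1+\Lambda))$ when $s=0$. Since $1/\omega=\zeta^2/\jp u$ and $1+\Lambda\lesssim1/\zeta$, the integral operator associated with \eqref{E:SYSTEM} has size $\Oh(\alpha)$ for the norm $\|\tilde m\|_{k,1/\zeta}+\alpha^{-1}\|\tilde P\|_{k,\jp u^{-2}}$. By the Neumann series, this norm of the solution is $\Oh(1)$. One more integration gives
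\[
\tilde P=Y(u,\jp u)+\Oh_k(\alpha^2\jp u^{-2}),\qquad\tilde m=1-\sigma\,\mathcal I\tilde P+\Oh_k(\alpha/\jp u).
\]
These are \eqref{E:P} and \eqref{E:M} for $(\tilde m,\tilde P)$ in this region.

For $0<r\leq2\jp u$, we have $(\ln\tilde m)'=(1/\lambda)_u/m=\Oh_{k-1}(\alpha\omega^{-2})$, and $r(\ln\tilde m)'=\Oh_k(\alpha/\omega)$ by Step~1. The first bound controls every derivative of $\ln\tilde m$ that involves $r$. Integrating the second from $r=\jp u$ controls the rest. This gives \eqref{E:MIN}, and $\tilde P=\tilde mY$ gives the remaining part of \eqref{E:P}.

\step{Step 3: Relabeling}
Set $\tilde u=\int_0^u\gamma$. Then $\tilde u-u$ is both $\Oh_k(\alpha\jp u)$ and $\Oh(\alpha\ln(1+\jp u))$. So the relabeling preserves the classes $\Oh_k$, and it changes the explicit terms in our estimates by admissible errors. It replaces $(m,P)$ by $(\tilde m,\tilde P)$. By \eqref{E:BONDI} and \eqref{E:OUT}, all first derivatives of $t$ and $\Psi$ are now $C^k$ for $r>0$.
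\end{proof}

From now on we use the new label and omit the tildes. The set $\Sigma$ is still the graph of a decreasing function of $r$, and the integral curves of $\D$ are unchanged.

\subsection{The estimates in the frame of \cite{ASY}}

The inverse foliation density is $\mu:=2/\uL u=\lambda m/c$, so that $\mu\uL=2\D$. The $u$-derivative at fixed $t$ is $\breve Xy=y_u-\lambda my'$.

\begin{corollary}[Decay estimates]\label{C:DECAY}
For $r\geq1$ and $1\leq l\leq k$, each of $\omega L$, $\jp u\breve X$ and $\jp u\mu\uL$ maps $\Oh_l(W)$ to $\Oh_{l-1}(W)$. Moreover, for $r\geq1$,
\begin{gather*}
\Psi,\ rL\Psi=\Oh_k\Big(\frac\alpha\omega\Big),\qquad r\breve XB,\ r\mu\uL B=m\,\Oh_k\Big(\frac\alpha\omega\Big),\qquad r\breve XA,\ r\mu\uL A=\Oh_k\Big(\frac\alpha{\jp u^2}+\frac\alpha\omega\Big),\\
r\mu\uL A-2\mu A=-\frac{2a}{\jp u^2}+\Oh_k\Big(\frac{\eps\alpha}{\jp u^2}\Big),\qquad rLB+2B=\frac{2a}{\jp{u+2r}^2}+\Oh_k\Big(\frac{\eps\alpha}{\omega^2}\Big).
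\end{gather*}
\end{corollary}

\begin{proof}
By \eqref{E:MIN} and \eqref{E:M}, $m=\Oh_k(1+\omega\jp u^{-2})$. This gives the mapping property and, with \eqref{E:OUT} and \eqref{E:P}, the first line. For the second line, \eqref{E:BONDI} and the definitions of $P$ and $h$ give $r\mu\uL A-2\mu A=2P+m\,\Oh_k(\alpha^2\omega^{-2})$ and $rLB+2B=h+\Oh_k(\alpha^2\omega^{-2})$.
\end{proof}

\begin{remark}[Comparison with the lists of estimates in \cite{ASY}]
The theorems of \cite{ASY} refer to the bounds in \cite[Lemma~5.4 and Props.~7.4, 10.7, 11.6, 11.8]{ASY}. These follow from Prop.~\ref{P:SHARP} and Cor.~\ref{C:DECAY} by the Leibniz rule and the identities $\uL B=LA$, $\D h=N$ and $[L,\mu\uL]=(L\mu)L$. Three points enter the comparison.

First, in the shock-forming case, \eqref{E:MIN} and \eqref{E:M} give $m=\Oh_2(1)$ where $m\geq0$ and $r\geq1$. In the interior region of \cite{ASY}, one has $u\gtrsim1/\alpha$ and, by Prop.~\ref{P:BOUNDARY} below, $\alpha\ln\omega\lesssim1$. So $m\approx1$ and $u=t-r+\Oh(1)$ there.

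Second, their eikonal functions are relabelings $\hat u$ of ours. In the shock-forming case, $\hat u$ is normalized on $t=1/\alpha$, where $d\hat u/du=\lambda m=1+\Oh_k(\alpha\ln\frac1\alpha)$. In the global case, it is normalized on $t=0$ and $r=1$, where \eqref{E:MIN} gives $d\hat u/du=1+\Oh_k(\alpha\jp u^{-1}\ln(e+\max(u,0)))$. Such a relabeling divides $\mu$ by this factor and preserves Cor.~\ref{C:DECAY}, with $\eps+\alpha\ln\frac1\alpha$ in place of $\eps$.

Third, our bounds for derivatives of order $k+1$ carry a factor $\omega/r$ near the axis. This is the top-order weight mentioned in the footnotes to \cite[Theorems~1.1 and~10.1]{ASY}, and \cite[Lemma~5.4]{ASY} must be read with it. Even for the linearized equations, $C^{k+1}$ data give a solution that is only $C^k$ on the axis.
\end{remark}

\section{The crease, the singular boundary and the Cauchy horizon}\label{S:BOUNDARY}

\begin{proposition}[The future boundary]\label{P:BOUNDARY}
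Let $k=2$ and $\sigma a<0$. There are numbers $u_c=\Oh(\eps)$ and $u_{\max}>u_c$, and a decreasing homeomorphism $R:(-\infty,u_{\max}]\to[0,\infty)$, with the following properties. Let $\Omega_+=\Omega\cap\{u<u_{\max},\ r<R(u)\}$ and $r_c=R(u_c)$, and let $\mathcal S$ and $\mathcal C$ be the graphs of $R$ over $(-\infty,u_c]$ and $(u_c,u_{\max}]$.
\begin{enumerate}
\item We have $m>0$ on $\Omega_+\cup\mathcal C$. On $\mathcal S$, we have $m=0$ and $\ln t=(1+\Oh(\eps))\jp u^2/(|\sigma|\alpha)$.
\item The map $\Upsilon$ is a homeomorphism from $\overline{\Omega_+}$ onto $\{0\leq t\leq T(r)\}$, for a continuous function $T>0$, and it is a $C^2$ diffeomorphism away from $\mathcal S$. The function $T$ is $C^1$ on $[0,r_c]$ with slope $1/(v-c)$, and $C^1$ on $[r_c,\infty)$ with slope $1/(v+c)$. Moreover, $T(0)=2T(r_c)+\Oh(1)$.
\item As any point of $\Upsilon(\mathcal S)$ is approached from $\Upsilon(\Omega_+\cup\mathcal C)$, we have $|\partial_rA|\to\infty$, while $\partial_rB$ stays bounded.
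\item The causal past of any point of $\Upsilon(\Omega_+)$, within $\Upsilon(\Omega_+)$, lies in a compact subset of $\Upsilon(\Omega_+)$.
\end{enumerate}
\end{proposition}

\begin{proof}
\step{The zeros of $m$}
By \eqref{E:Y}, $m>0$ for $r\leq\jp u$. For $r\geq\jp u$, let $\xi=|\sigma|\alpha\Lambda/\jp u^2$, so that $m=1-\xi+\Oh_2(\eps\xi+\alpha)$. Thus $m\to-\infty$ along each cone, and $\xi=1+\Oh(\eps)$ at every zero. This gives the formula for $\ln t$. At a zero, \eqref{E:SYSTEM}, \eqref{E:P} and \eqref{E:M} yield
\[
rm'=-(1+\Oh(\eps))\frac{|\sigma|\alpha}{\jp u^2}<0,\qquad m_u=\frac{2u}{\jp u^2}+\Oh\Big(\frac\eps{\jp u}\Big),\qquad m_{uu}=\frac{2-6u^2}{\jp u^4}+\Oh(\eps).
\]
So each cone contains exactly one zero $r_*(u)$, the function $r_*$ is $C^2$, and $dr_*/du=-m_u/m'$. At a critical point of $r_*$ we have $u=\Oh(\eps)$, and hence $d^2r_*/du^2=-m_{uu}/m'>0$. Since also $r_*\to\infty$ as $|u|\to\infty$, there is exactly one critical point $u_c$, and it is the strict global minimum. Set $R=r_*$ on $(-\infty,u_c]$. Note that $m>0$ on $\{r\leq r_c\}$, except at $(u_c,r_c)$.

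\step{The Cauchy horizon}
For $u\geq u_c$, let $R$ solve $dR/du=-\kappa m$ with $R(u_c)=r_c$. By Lemma~\ref{L:TRANSPORT}, this integral curve of $\D$ reaches the axis at some $u_{\max}$. The constant $r_c$ is a supersolution, so $R\leq r_c$. Hence $m>0$ and $dR/du<0$ for $u>u_c$. This proves (1).

\step{The change of variables}
Each line $\{r=\text{const}\}$ meets $\overline{\Omega_+}$ in an interval that starts on $\Sigma$, and $t_u=m>0$ in its interior. So $\Upsilon$ is injective on $\overline{\Omega_+}$. It is also proper, and its image is as stated, with $T(r)=t(R^{-1}(r),r)$. It is a local diffeomorphism where $m>0$.

We have $dt=m\,du+dr/\lambda$. Along $\mathcal S$ this gives $dT/dr=1/\lambda$. Along $\mathcal C$, where $dr=-\kappa m\,du$, it gives $dT/dr=1/\lambda-1/\kappa=1/(v-c)$. Both slopes are continuous up to $r_c$. Since $\omega\approx r_c$ on $\mathcal C$, we get $T(0)=T(r_c)+r_c+\Oh(\alpha)$. Since $\alpha\ln r_c\lesssim1$, we have $T(r_c)=r_c+\Oh(1)$. This proves (2).

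\step{Blowup}
By \eqref{E:FRAME}, $\partial_rA=A'-A_u/(\lambda m)$ and $\partial_rB=B'-\beta/(\lambda r)$. On $\mathcal S$ we have $m=0$ and $rA_u=P\neq0$. This proves (3).

\step{Causal pasts}
Fix $(u_1,r_1)\in\Omega_+$, and follow the integral curve $r=\rho(u)$ of $\D$ backward from this point to $\Sigma$. Suppose that it first meets the graph of $R$ at $u_2<u_1$. If $u_2\geq u_c$, this contradicts uniqueness for ODEs. If $u_2<u_c$, then $d\rho/du=0>dR/du$ at $u_2$, so $\rho>R$ just to the right of $u_2$, which is also impossible. So the curve stays in $\Omega_+$.

Define $w$ by $\D w=0$ and $w|_\Sigma=r$. By the proof of Lemma~\ref{L:TRANSPORT}, $w$ is $C^1$ and $w'>0$. The set $\{u\leq u_1,\ w\leq w(u_1,r_1)\}$ consists of the points of $\Omega$ on or below our curve, so it is a compact subset of $\Omega_+$. Along a causal curve, $(1,dr/dt)$ is almost everywhere a convex combination of $L$ and $\uL$. Since $Lu=\uL w=0$, $\uL u>0$ and $Lw>0$, both $u$ and $w$ are nondecreasing in $t$. This proves (4).
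\end{proof}

\section{The MGHD existence and uniqueness theorem}

The following is \cite[Theorem~10.1]{ASY}. The causal terminology is recalled in Appendix~\ref{A:GH}.

\begin{theorem}[Existence and uniqueness of the MGHD]\label{T:MGHD}
Let $p\in C^4$, and let the data satisfy \eqref{E:DATA} with $k=2$ and $\sigma a<0$. If $\eps$ is sufficiently small, then there are continuous functions $T_\pm>0$ such that the following hold for $\M:=\{-T_-(|x|)<t<T_+(|x|)\}\subset\R^{1+3}$.
\begin{enumerate}
\item \textbf{(The solution)} There is a spherically symmetric solution $U$ of \eqref{E:3D} on $\M$ with the given data. It is $C^2$, and $C^3$ for $r>0$. It is the only $C^1$ solution on $\M$ with these data.
\item \textbf{(Estimates)} On $\M\cap\{t\geq0\}$ there is an eikonal function $u$ for which the estimates of Prop.~\ref{P:SHARP} and Cor.~\ref{C:DECAY} hold. For $r>0$, the solution is $C^3$ in the coordinates $(t,u)$, up to and including the future boundary.
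\item \textbf{(The future boundary)} The graph of $T_+$ has a unique lowest point $(T_c,r_c)$, the crease, where it has a corner, and $\ln T_c=(1+\Oh(\eps))/(|\sigma|\alpha)$. The part with $r\geq r_c$, the singular boundary, is a $C^1$ curve tangent to $L$. The part with $r<r_c$, the Cauchy horizon, is an integral curve of $\uL$ that ends on the axis at time $2T_c+\Oh(1)$.
\item \textbf{(Behavior at the boundary)} The solution is continuous up to the future boundary, and it extends as a $C^2$ solution across each point of the Cauchy horizon. At each point of the singular boundary, $|\partial_rA|$, $|\partial_rv|$ and $|\partial_r\varrho|$ tend to infinity.
\item \textbf{(The past)} Points 2--4 hold for $t\leq0$ after the substitutions $t\to-t$, $A\leftrightarrow B$ and $L\leftrightarrow-\uL$.
\item \textbf{(Global hyperbolicity)} Every inextendible causal curve in $\M$ meets $\{t=0\}$ exactly once. In particular, every maximal integral curve of $L$ or $\uL$ meets $\{t=0\}$ or the axis.
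\item \textbf{(Maximality and uniqueness)} If $(\widehat\M,\widehat U)$ is any globally hyperbolic development of the data, with or without symmetry, then $\widehat\M\subset\M$ and $\widehat U=U$ on $\widehat\M$. Thus $(\M,U)$ is the unique MGHD.
\end{enumerate}
\end{theorem}

\begin{proof}
\step{Points 1--6}
For $t\geq0$, take $T_+=T$ and the solution $\Psi\circ\Upsilon^{-1}$ from Prop.~\ref{P:BOUNDARY}. By Lemma~\ref{L:AXIS}, it is $C^2$ on $\M\cap\{t\geq0\}$. The reflection $(t,v)\mapsto(-t,-v)$ preserves the equations, and it preserves \eqref{E:DATA} because it exchanges $\mathring A$ and $\mathring B$. It gives $T_-$ and the solution for $t\leq0$. The two halves have the same derivatives at $t=0$, since the equations determine them from the data.

Points 2--5 now follow from Props.~\ref{P:SHARP} and~\ref{P:BOUNDARY}. In Point~2 we use that $t'>0$, so that $(t,u)$ are coordinates on $\Omega$. In Point~4 we use that $\Upsilon$ is invertible near each point of $\mathcal C$.

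Consider a causal curve through a point with $t>0$. Its speed is bounded and, by Prop.~\ref{P:BOUNDARY}(4), its past part with $t\geq0$ stays in a compact subset of $\M$. If it is inextendible, it must therefore reach $t=0$. It does so only once, since $t$ is strictly monotone along it. Together with the reflection, this proves Point~6. The uniqueness in Point~1 follows from Lemma~\ref{L:DOD}, with our solution in the role of $\widehat U$.

\step{Point 7}
Let $q_0\in\widehat\M$, and suppose without loss of generality that $t(q_0)>0$. Its causal past $K$ in $\widehat\M\cap\{t\geq0\}$ is compact; see Appendix~\ref{A:GH}. If $K\subset\M$, then $q_0\in\M$, and $\widehat U(q_0)=U(q_0)$ by Lemma~\ref{L:DOD}.

Otherwise, let $q=(t_1,x_1)$ minimize $t$ on the compact set $K\setminus\M$. Then $t_1>0$, and $K\cap\{t<t_1\}\subset\M$. By Lemma~\ref{L:DOD}, $U=\widehat U$ near each point of $K\cap\{0<t<t_1\}$. Write $x_1=|x_1|\mathbf n$ with $|\mathbf n|=1$, and solve
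\[
\dot X=\widehat\bv(t,X)-\widehat c(t,X)\,\mathbf n,\qquad X(t_1)=x_1,
\]
backward for a short time. This curve is causal for $\widehat U$, so for $t<t_1$ it lies in $K\cap\M$. Hence $q\in\partial\M$. Along the curve, $\nabla U=\nabla\widehat U$ is bounded, so by Point~4 the point $q$ is not on the singular boundary.

Thus $q$ lies on the Cauchy horizon, and $U$ has a $C^2$ extension near $q$. The curve also solves $\dot X=\bv-c\,\mathbf n$. By uniqueness for ODEs, it is the radial curve $X=r(t)\mathbf n$ with $\dot r=v-c$, which lies in the Cauchy horizon. This contradicts the fact that it lies in $\M$ for $t<t_1$.
\end{proof}

\section{The global existence theorem}

The following is \cite[Theorem~11.3]{ASY}.

\begin{theorem}[Global existence]\label{T:GLOBAL}
Let $p\in C^3$, and let the data satisfy \eqref{E:DATA} with $k=1$ and $\sigma a\geq0$. If $\eps$ is sufficiently small, then the following hold.
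\begin{enumerate}
\item \textbf{(The solution)} There is a unique $C^1$ solution of \eqref{E:3D} on $\R^{1+3}$ with the given data. It is spherically symmetric, and $C^2$ for $r>0$.
\item \textbf{(Estimates)} For $t\geq0$ there is an eikonal function $u$ for which the estimates of Prop.~\ref{P:SHARP} and Cor.~\ref{C:DECAY} hold. In particular, $\mu\geq1-C\alpha$, and if $\sigma\neq0$, then $\mu$ grows logarithmically along each outgoing characteristic.
\item \textbf{(Change of variables)} The map $(t,r)\mapsto(t,u)$ is a $C^2$ diffeomorphism from $\{t\geq0,\ r\geq1\}$ onto $\{t\geq0,\ u\leq u(t,1)\}$.
\item \textbf{(The past)} The same statements hold for $t\leq0$, with the substitutions of Theorem~\ref{T:MGHD}.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{E:Y} and \eqref{E:M}, we have $t_u=m\geq1-C\alpha$ on $\Omega$. On each line $\{r=\text{const}\}$, the function $t$ therefore increases from $0$ to $\infty$. So $\Upsilon$ is a $C^1$ diffeomorphism of $\Omega$ onto $\{t\geq0,\ r\geq0\}$, and it is $C^2$ for $r>0$. As in the previous proof, $\Psi\circ\Upsilon^{-1}$ and the reflection give the solution, and Lemma~\ref{L:DOD} gives uniqueness, since causal curves have bounded speed. Point~3 holds because $\partial_ru=-1/(\lambda m)<0$ and $u\to-\infty$ as $r\to\infty$ at fixed $t$.
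\end{proof}

\appendix
\section{Global hyperbolicity and domains of dependence}\label{A:GH}

A solution of \eqref{E:3D} with positive density defines the acoustical metric $-dt^2+c^{-2}|dx-\bv\,dt|^2$. Its causal curves are the piecewise $C^1$ graphs $t\mapsto X(t)$ with $|\dot X-\bv|\leq c$, and they are timelike if the inequality is strict. As in \cite{ASY}, a \emph{globally hyperbolic development} of the data is a $C^2$ solution with these data on an open set containing $\{t=0\}$, such that $\{t=0\}$ is a Cauchy hypersurface. This means that every inextendible timelike curve meets it exactly once. An MGHD is a development with no proper extension.

We use the following standard fact. \emph{In a spacetime with a $C^2$ metric and a Cauchy hypersurface $S$, the intersection of the causal past of a point with the causal future of $S$ is compact.} See \cite[Prop.~6.6.6]{HE}, and see \cite{Chr} for causality theory at this regularity.

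\begin{lemma}[Sharp domain of dependence]\label{L:DOD}
Let $U$ and $\widehat U$ be $C^1$ solutions of \eqref{E:3D} with the same data, on open sets $\mathbf O$ and $\widehat{\mathbf O}$ that contain $\{t=0\}$. Let $(t_0,x_0)\in\widehat{\mathbf O}$ with $t_0>0$, and suppose that its $\widehat U$-causal past in $\{t\geq0\}$ has compact closure $K\subset\widehat{\mathbf O}$. If $0<s\leq t_0$ and $K\cap\{t\leq s\}\subset\mathbf O$, then $U=\widehat U$ on a neighborhood of $K\cap\{t\leq s\}$ in the slab $\{0\leq t\leq s\}$.
\end{lemma}

\begin{proof}
Cut off $\widehat\bv$ and $\widehat c$ outside a neighborhood of $K$, so that they are bounded and Lipschitz on $\R^{1+3}$. For $0\leq t\leq t_0$, let $\varphi(t,x)$ be the infimum of $|X(t_0)-x_0|$ over the solutions of
\[
\dot X=\widehat\bv+\widehat c\,\theta,\qquad X(t)=x,
\]
where $\theta$ is a piecewise continuous function of time with $|\theta|\leq1$. By Gr\"onwall's inequality, $\varphi$ is Lipschitz, and it vanishes on $K$. For each $\theta$, the solution that ends at $(t_0,x_0)$ stays in $K$ for $t\geq0$. Comparing with it, we see that $(t,x)$ lies within distance $C\varphi(t,x)$ of the slice of $K$ at time $t$. The function $\varphi$ is nondecreasing along all the solutions above. Taking $\theta$ constant, we get $\partial_t\varphi+\widehat\bv\cdot\nabla\varphi\geq\widehat c\,|\nabla\varphi|$ almost everywhere.

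Let $\chi=\max(\eta-\varphi,0)$. For small $\eta>0$, its support in $\{0\leq t\leq s\}$ is a compact subset of $\mathbf O\cap\widehat{\mathbf O}$ on which the cutoff equals $1$. On this set, \eqref{E:3D} shows that $e=\frac12|U-\widehat U|^2$ satisfies
\[
\partial_te+\operatorname{div}\big(e\,\widehat\bv+\widehat c\,(F-\widehat F)(\bv-\widehat\bv)\big)\leq Ce .
\]
Since $|F-\widehat F||\bv-\widehat\bv|\leq e$, it follows that
\[
\frac d{dt}\int\chi e\,dx\leq\int\big(\partial_t\chi+\widehat\bv\cdot\nabla\chi+\widehat c\,|\nabla\chi|+C\chi\big)e\,dx\leq C\int\chi e\,dx .
\]
As $e=0$ at $t=0$, we conclude that $e=0$ on $\{\varphi<\eta,\ 0\leq t\leq s\}$.
\end{proof}

\end{document}
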